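# How likely is a token system to stabilize? Critical windows and balanced communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A token system can sustain repeated exchange only if its balances are stable. For compatibility graphs drawn from a stochastic block model, Sentenac, Yang, and Yu proved stability when a community condition and a degree condition both hold with strict margins. We remove both margins and determine the probability of stability, up to $o(1)$, for all parameters of their model and all degree scales. Unless the community condition strictly fails, this probability is the product of a Poisson factor for individual agents and a Gaussian factor for exactly balanced groups of communities. In particular, we locate the degree threshold within a window of constant width and settle the equality case of the community condition.

## 1 Introduction

In a token system, agents pay for services with an artificial currency that they earn by serving others. Such systems have been used where money is unsuitable, for instance among hospitals in kidney exchange. They can work only if no agent's credit or debt drifts away indefinitely.

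Ashlagi, Kerimov, Tamuz, and Zhao [AKTZ] model this question by a Markov chain. A random agent asks for service, $d$ random candidates are available, and the candidate with the fewest tokens serves. With uniform sampling, the chain is positive recurrent as soon as $d\ge2$.

Sentenac, Yang, and Yu [SSY] add compatibility constraints and characterize stability by one inequality for each set of agents. For stochastic block models with degrees of order $L$, they find two obstructions. A group of communities may have too few chances to serve, or a single agent may. The second obstruction disappears at $L\approx(\ln n)/J$, for an explicit constant $J$. Their main theorem on this model gives stability with high probability when every community inequality is strict and $\liminf LJ/\ln n>1$. Their results do not cover $LJ\sim\ln n$, where the transition takes place, or equality in a community inequality.

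**Our contributions.** We determine the probability of stability throughout the model of [SSY]. If no community inequality strictly fails, then
$$\mathbb P(\text{stable})=e^{-\Lambda_n}\Psi_n+o(1)$$
(Theorem 2). Here $\Lambda_n$ is an explicit Poisson mean and $\Psi_n$ is a Gaussian orthant probability. We highlight three consequences.

- The degree threshold is $LJ=\ln n-\frac12\ln\ln n+O(1)$. For Erdős–Rényi graphs, the system is stable with high probability at the critical constant left open in [SSY]. Inside the window, the probability of stability oscillates and has no limit (Theorem 1).
- Equality in a community inequality can give stability, instability, or a limiting probability strictly between zero and one (Example 1). For $L=o(n)$, the sign of an explicit constant decides the outcome whenever that constant is nonzero (Corollary 1).
- From the critical window upward, the exponentially many inequalities reduce, with high probability, to the $n$ singleton inequalities and a bounded number of others.

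### 1.1 Related literature

**Token systems.** Incentives and welfare in scrip systems are studied in [FHK, JSS]. The dynamics considered here come from [AKTZ], and the closest work is [SSY]. We use its cut criterion, its instability results, and its spectral estimate, stated below as Facts 1–3. We also follow its treatment of cuts whose limiting slack is positive. As reported in [SSY], Kerimov concurrently obtained the cut criterion when all requesters share one provider distribution.

**Local obstructions in random graphs.** The prototype for our window is the connectivity threshold [ER]. Treating exceptional vertices separately, because they are far apart, is a classical device [Bol]. Here, however, an agent's degree does not decide whether she is an obstruction, since her neighbors' degrees contribute a Gaussian term of the same order as one additional edge. A similar mixture of discrete and Gaussian fluctuations governs the extreme eigenvalues of sparse random graphs [ADK]. Our sharp tail estimate uses the tilting method of Bahadur and Ranga Rao [BR], with its distinction between lattice and nonlattice sums.

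**Normal approximation.** We derive a central limit theorem from bounds on first and second differences. This is the idea behind second-order Poincaré inequalities [Cha, KRT], although we give a direct martingale proof.

## 2 Token systems on graphs

Let $G$ be a graph on $[n]$. Write $N(u)$ for the neighborhood of $u$, and put $\bar N(u):=N(u)\cup\{u\}$, $a_u:=|\bar N(u)|$, and $W(u,S):=|\bar N(u)\cap S|$.

Fix $d\ge2$. Balances are integers, may be negative, and start at zero. In each period, a uniformly random requester $u$ draws $d$ independent uniform candidates from $\bar N(u)$ and pays one token to one of them. An admissible rule selects this provider from a time-homogeneous distribution depending only on the requester, the candidates, and the balances. The minimum-token rule selects a candidate of lowest balance. A rule *stabilizes* the system if the expected return time to the zero state is finite.

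### 2.1 Stability criterion

Let $h(t):=1-(1-t)^d$, and define the *slack* of a cut $S\subseteq[n]$ by
$$g(S):=\sum_{u=1}^n h\!\left(\frac{W(u,S)}{a_u}\right)-|S|.$$
Note that $g(\emptyset)=g([n])=0$.

**Fact 1** ([SSY, Theorem 1]). *If $g(S)\ge0$ for all $S$, with equality only for unions of components of $G$, then the minimum-token rule stabilizes the system. Otherwise no admissible rule does.*

We call the system *stable* in the first case and *unstable* in the second. An agent $v$ is *deficient* if $g(\{v\})\le0$, and $X$ denotes the number of deficient agents.

Without margins, we must control $g$ near cuts whose slack is almost zero. For $S,B\subseteq[n]$, define
$$D_v(S):=g(S\triangle\{v\})-g(S),\qquad P(B):=\sum_u W(u,B)\bigl(W(u,B)-1\bigr).$$
The next lemma, proved in Section 4.1, says that the effects of moving several agents across a cut are nearly additive. We will take $B$ to be the agents for which $D_v(S)$ is small or negative.

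**Lemma 1.** *If $\min_u a_u\ge2d$, then for all $S,U,B\subseteq[n]$,*
$$\Bigl|g(S\triangle U)-g(S)-\sum_{v\in U}D_v(S)\Bigr|\le P(B)+d^2\sum_u\left(\frac{W(u,U\setminus B)}{a_u}\right)^2.$$

## 3 Community structures at criticality

We recall the model in Section 3.1. Sections 3.2 and 3.3 describe the critical behavior of the community and individual obstructions, and Section 3.4 combines them into the main theorem.

### 3.1 Model and stability condition

The agents are partitioned into communities $H_1,\dots,H_m$ of sizes $\alpha_in$. Distinct agents in $H_i$ and $H_j$ are adjacent independently with probability $Q_{ij}:=c_{ij}L/n$. The parameters $m$, $d$, $\alpha_i>0$, and $c_{ij}=c_{ji}>1$ are fixed. The scale $L=L_n$ is any sequence bounded away from zero for which all $Q_{ij}\le1$.

Put $\mu_{ij}:=\alpha_jc_{ij}$, $\lambda_i:=\sum_j\mu_{ij}$, and $R_{ij}:=\mu_{ij}/\lambda_i$. Write $\mu_i:=(\mu_{ij})_j$, and $\lambda(u):=\lambda_i$ for $u\in H_i$. For $x\in[0,1]^m$ and $k\in\mathbb R^m_{\ge0}$, define
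$$F(x):=\sum_i\alpha_i\bigl(h((Rx)_i)-x_i\bigr),\qquad \mathcal I_i(k):=\sum_j\Bigl(k_j\ln\frac{k_j}{\mu_{ij}}-k_j+\mu_{ij}\Bigr).$$
Finally, let
$$J_i:=\min\Bigl\{\mathcal I_i(k):\sum_jk_j/\lambda_j\le1/d\Bigr\},\qquad J:=\min_iJ_i.$$

**Fact 2** ([SSY, Propositions 1 and 2]). *If $F(x)<0$ for some $x\in\{0,1\}^m$, or if $\limsup LJ/\ln n<1$, then the system is unstable with high probability.*

After passing to subsequences, what remains is the regime
$$F(x)\ge0\quad\text{for all }x\in\{0,1\}^m,\tag{Block}$$
$$\liminf_{n\to\infty}LJ/\ln n\ge1.\tag{Degree}$$
Call $x\in\{0,1\}^m\setminus\{\mathbf0,\mathbf1\}$ *tight* if $F(x)=0$. Let $\mathcal T$ be the set of tight vectors, and put $\mathcal Z:=\mathcal T\cup\{\mathbf0,\mathbf1\}$ and $S_x:=\bigcup_{i:x_i=1}H_i$. Theorem 3 of [SSY] proves stability with high probability when (Block) holds, $\mathcal T=\emptyset$, and (Degree) is strict.

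The function $F$ is concave, and strictly so along coordinate lines. Under (Block), it is therefore nonnegative on $[0,1]^m$ with zero set $\mathcal Z$, and
$$(1-2x_j)\,\partial_jF(x)>0\qquad\text{for all }x\in\mathcal Z,\ j\in[m].\tag{1}$$
At $x=\mathbf0$, this reads $\sum_i\mu_{ji}/\lambda_i>1/d$. Hence (Block) implies $J>0$.

### 3.2 Community obstruction

For tight $x$, the term of order $n$ in $g(S_x)$ vanishes. Three smaller effects then compete: the bias of $g(S_x)$, its fluctuations, and the possibility of lowering it by moving atypical agents. With $t_-:=\max\{-t,0\}$, define
$$V_x:=\sum_vD_v(S_x)_-,\qquad S_x^*:=S_x\triangle\{v:D_v(S_x)<0\},$$
$$M_n(x):=\mathbb E[g(S_x)-V_x],\qquad s_n(x)^2:=\operatorname{Var}g(S_x).$$
Let $(\mathcal N_x)_{x\in\mathcal T}$ be a centered Gaussian vector with the covariance matrix of $(g(S_x))_{x\in\mathcal T}$. The community factor is
$$\Psi_n:=\mathbb P\bigl(M_n(x)+\mathcal N_x>0\text{ for all }x\in\mathcal T\bigr),$$
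which equals one when $\mathcal T=\emptyset$.

To evaluate it, write $z:=Rx$ and set
$$\beta_{ij}(x):=\frac{h'(z_i)(x_j-z_i)}{\lambda_i}+\frac{h'(z_j)(x_i-z_j)}{\lambda_j},$$
$$\Sigma_n(x,x'):=\frac12\sum_{i,j}\alpha_i\alpha_jc_{ij}(1-Q_{ij})\beta_{ij}(x)\beta_{ij}(x'),$$
$$\kappa_n(x):=\sum_i\frac{\alpha_i}{\lambda_i}\Bigl[(1-Q_{ii})h'(z_i)(x_i-z_i)+\sum_jR_{ij}(1-Q_{ij})\Bigl(\tfrac12h''(z_i)(x_j-z_i)^2-h'(z_i)(x_j-z_i)\Bigr)\Bigr].$$

**Proposition 1.** *Under (Block) and (Degree), for all $x,x'\in\mathcal T$,*
$$M_n(x)=\frac nL\bigl(\kappa_n(x)+O(L^{-1/2})\bigr),\qquad \operatorname{Cov}\bigl(g(S_x),g(S_{x'})\bigr)=\frac nL\bigl(\Sigma_n(x,x')+O(L^{-1/2})\bigr).$$

The proof is given in Sections 5.1 and 5.2. Since $0<z_i<1$, we have $\beta_{ij}(x)\ne0$ whenever $x_i=x_j$. For $L=o(n)$, it follows that $s_n(x)^2=\Theta(n/L)$, while $\kappa_n(x)$ converges to
$$\kappa(x):=d\sum_i\frac{\alpha_i}{\lambda_i}(1-z_i)^{d-1}\Bigl(x_i-\frac{d+1}2z_i\Bigr).$$
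In sparse graphs, the bias thus dominates the fluctuations unless $\kappa(x)=0$. The term $V_x$ does not appear at this order. We keep it so that the main theorem needs no nondegeneracy assumption.

### 3.3 Individual obstruction

#### 3.3.1 Erdős–Rényi graphs

For intuition, consider an agent $v$ of $G(n,p)$ with degree $k=np/d+O(1)$, where $np=\Theta(\ln n)$. Expanding in the degrees of her neighbors gives
$$\frac{np}d\,g(\{v\})\approx k-\frac{np}d+d-\frac{d+1}{2d}+\frac{\xi}{\sqrt d},$$
where $\xi$ is standard normal. Near $np/d$, each unit increase in $k$ makes the degree about $d$ times more likely. With $\Phi$ the standard normal distribution function, this leads to the $1$-periodic function
$$\Gamma(t):=\sum_{k\in\mathbb Z}d^{\,k-t}\,\Phi\!\left(\sqrt d\Bigl(t-k-d+\frac{d+1}{2d}\Bigr)\right).$$

**Theorem 1.** *Let $G\sim G(n,p)$ with $np$ bounded away from zero. Put $\lambda_d^*:=\bigl(1-\frac{1+\ln d}d\bigr)^{-1}$, and define $c_n$ by*
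$$np=\lambda_d^*\Bigl(\ln n-\tfrac12\ln\ln n+c_n\Bigr).$$
*Then*
$$\mathbb P(\text{stable})=\exp\left(-e^{-c_n}\sqrt{\frac d{2\pi\lambda_d^*}}\;\Gamma\Bigl(\frac{np}d\Bigr)\right)+o(1).$$
*In particular, the system is stable with high probability when $np=\lambda_d^*\ln n$. If $c_n$ is constant, the probability of stability does not converge.*

Theorem 1 is derived from the main theorem in Section 5.5.

#### 3.3.2 Stochastic block models

Assume (Block). By (1), there is a unique $\theta_i>0$ such that the profile $y_{ij}:=\mu_{ij}e^{-\theta_i/\lambda_j}$ satisfies $\sum_jy_{ij}/\lambda_j=1/d$. By Lagrange multipliers, this profile attains $J_i$, so
$$J_i=\sum_j(\mu_{ij}-y_{ij})-\theta_i/d.\tag{2}$$
Define
$$\nu_i:=\sum_j\frac{y_{ij}}{\lambda_j^2},\qquad \sigma_i^2:=\sum_j\frac{y_{ij}}{\lambda_j^3},\qquad b_i:=\frac1{\sum_jy_{ij}}-\frac{d+1}2\nu_i,\qquad \varphi_i(t):=e^{\theta_it}\,\Phi\Bigl(-\frac{t+b_i}{\sigma_i}\Bigr).$$
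The additive group generated by $1/\lambda_1,\dots,1/\lambda_m$ is either a lattice $\tau\mathbb Z$ with $\tau>0$, or dense in $\mathbb R$. Put
$$\Gamma_i(L):=\begin{cases}\tau\sum_{k\in\mathbb Z}\varphi_i(k\tau-L/d)&\text{in the lattice case},\\[2pt] \theta_i^{-1}\exp\bigl(-b_i\theta_i+\sigma_i^2\theta_i^2/2\bigr)&\text{otherwise},\end{cases}$$
and
$$\Lambda_n:=\sum_{i=1}^m\frac{\alpha_in\,e^{-LJ_i}}{\sqrt{2\pi\nu_iL}}\;\Gamma_i(L).$$
Each $\Gamma_i$ is positive, continuous, and periodic or constant. Hence
$$\Lambda_n=\Theta\bigl(ne^{-LJ}/\sqrt L\bigr).\tag{3}$$

**Proposition 2.** *Assume (Block) and (Degree). If $\Lambda_n\to\Lambda<\infty$, then $X$ converges in distribution to a Poisson variable with mean $\Lambda$. If $\Lambda_n\to\infty$, then $X>0$ with high probability.*

The proof is given in Section 5.3.

### 3.4 Combining the two obstructions

Our main theorem shows that the two obstructions are asymptotically independent and that no further obstruction appears at criticality.

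**Theorem 2.** *Assume (Block). For every admissible sequence $L$,*
$$\mathbb P(\text{stable})=e^{-\Lambda_n}\,\Psi_n+o(1).$$
*If (Degree) also holds, then with high probability the system is stable if and only if $g(\{v\})>0$ for every agent $v$ and $g(S_x^*)>0$ for every $x\in\mathcal T$.*

When (Block) fails, the probability of stability tends to zero by Fact 2. Every choice of parameters is therefore covered.

**Corollary 1.** *Let $\omega_n:=LJ-\ln n+\frac12\ln\ln n$.*

1. *The system is stable with high probability if and only if (Block) holds, $\omega_n\to+\infty$, and $M_n(x)/s_n(x)\to+\infty$ for every $x\in\mathcal T$.*
2. *Assume (Block). Suppose that $\mathcal T=\emptyset$, or that $L=o(n)$ and $\kappa>0$ on $\mathcal T$. Then $\mathbb P(\text{stable})\to1$ if and only if $\omega_n\to+\infty$, and $\mathbb P(\text{stable})\to0$ if and only if $\omega_n\to-\infty$.*
3. *If $L=o(n)$ and $\kappa(x)<0$ for some $x\in\mathcal T$, then the system is unstable with high probability.*

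Both results are proved in Section 5.4. The next example shows that a tight cut can produce each kind of behavior.

**Example 1.** Let $d=m=2$, $\alpha=(3/4,1/4)$, and $(c_{11},c_{12},c_{22})=(2,6,18)$. Every entry of $R$ is $1/2$, condition (Block) holds, and the only tight vector is $x=(1,0)$. Direct calculation gives $\kappa_n(x)=1/24$ and $\Sigma_n(x,x)=(1-2Q_{11})/12$. The system is therefore stable with high probability when $\ln n\ll L\ll n$. If instead $Q_{11}\to q\in(0,1/9]$, then
$$\mathbb P(\text{stable})\to\Phi\Bigl(\bigl(24q(1-2q)\bigr)^{-1/2}\Bigr)<1.$$
Thus a denser compatibility graph can be less likely to be stable.

For $\alpha=(8/9,1/9)$ and $(c_{11},c_{12},c_{22})=(2,8,32)$, condition (Block) again holds with the same tight vector, but $\kappa(x)=-1/144$. This system is unstable with high probability whenever $L=o(n)$.

## 4 Reduction to a few cuts

From Section 4.2 through Section 5.3, we assume (Block) and (Degree) and take $n$ large. Unnamed positive constants $c,C$ do not depend on $n$ and may change between occurrences.

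### 4.1 Proof of Lemma 1

Move the agents of $U$ across the cut one at a time. The term $-|S|$ changes additively. Fix $u$. When the $r$-th agent of $U\cap\bar N(u)$ moves, the argument of $h$ in the summand for $u$ has already shifted by at most $(r-1)/a_u$. Since $|h''|\le d(d-1)$ on $[0,1]$, the increment differs by at most $d(d-1)(r-1)/a_u^2$ from the increment obtained by moving that agent alone. The total error is thus at most
$$\binom d2\sum_u\frac{W(u,U)(W(u,U)-1)}{a_u^2}.$$
For integers $k,s\ge0$, we have $(k+s)(k+s-1)\le3k(k-1)+2s^2$. This is immediate for $k\le1$, and for $k\ge2$ it follows from $2ks\le k^2+s^2$ and $k^2\le2k(k-1)$. Apply it with $k=W(u,U\cap B)$ and $s=W(u,U\setminus B)$, and use $3\binom d2\le a_u^2$. ∎

### 4.2 Estimates for a single move

Let $K_v:=(|N(v)\cap H_i|)_{i\in[m]}$. Fix $x\in\mathcal Z$, and write $z:=Rx$ and $D_v:=D_v(S_x)$. For $v\in H_j$, we approximate $D_v$ by
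$$\tilde D_v:=\Delta_j(K_v/L),\qquad \Delta_j(k):=(1-2x_j)\Bigl(\sum_i\frac{h'(z_i)k_i}{\lambda_i}-1\Bigr).$$
This quantity depends only on the pairs containing $v$. For $x=\mathbf1$, it equals one. For $x\ne\mathbf1$ and $t>-1$, define
$$\gamma_x(t):=\min_j\,\min\{\mathcal I_j(k):k\ge0,\ \Delta_j(k)\le t\}.$$
Here all $h'(z_i)$ are positive, so each inner minimum is a finite convex function of $t$. Thus $\gamma_x$ is continuous. By (1), $\Delta_j(\mu_j)=(1-2x_j)\partial_jF(x)/\alpha_j>0$, so $\gamma_x(0)>0$. Also, $\gamma_{\mathbf0}(0)=J$.

**Lemma 2.** *There are constants $J'>J$, $c_0>0$, and $C_0>\max_i\lambda_i$ with the following properties.*

(a) *Fix $\epsilon>0$. For each $v$, with probability at least $1-e^{-J'L}$, we have $c_0L\le a_v\le C_0L$ and $|D_v-\tilde D_v|\le\epsilon$.*

(b) *For $x\ne\mathbf1$ and fixed $t>-1$, we have $\max_v\mathbb P(\tilde D_v\le t)\le e^{-L\gamma_x(t)+o(L)}$, with equality if $L=O(\ln n)$.*

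*Part (a) and the upper bound in (b) remain valid after fixing the status of a bounded number of pairs.*

*Proof.* For $v\in H_j$ and fixed $\zeta\in\mathbb R^m$, independence gives
$$\ln\mathbb E\,e^{\zeta\cdot K_v}\le L\sum_i\mu_{ji}(e^{\zeta_i}-1)+O(1).\tag{4}$$
Fixing boundedly many pairs changes only the $O(1)$ term.

(a) For small $t>0$, the profile $t\mu_i$ is feasible for $J_i$ and has cost $\lambda_i(1-t+t\ln t)<\lambda_i$. We may therefore fix $J<J'<J''<\lambda_{\min}:=\min_i\lambda_i$. By (4), we can choose $c_0$ and $C_0$ with $\mathbb P(a_u\notin[c_0L,C_0L])\le e^{-J''L}$. Condition on the edge $uv$ and sum over $u$. This shows that all $u\in\bar N(v)$ have $a_u\in[c_0L,C_0L]$, except with probability $O(L)e^{-J''L}$.

Call $u\in H_i$ atypical if $\|K_u/L-\mu_i\|_1>\epsilon'$. By (4), this has probability at most $e^{-c'L}$, where $c'=c'(\epsilon')>0$. Given the pairs inside $\{v,u_1,\dots,u_r\}$, the vectors $K_{u_1},\dots,K_{u_r}$ are independent. Hence $v$ has at least $r$ atypical neighbors with probability $O(L^r)e^{-c'rL}$. Fix $r$ with $c'r>J''$.

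Outside these events, a typical neighbor in $H_i$ contributes
$$(1-2x_j)\frac{h'(z_i)}{\lambda_iL}+O\Bigl(\frac{\epsilon'}L+\frac1{L^2}\Bigr)$$
to $D_v$. Each atypical neighbor, and the summand of $v$ itself, contributes $O(1/L)$. Thus $|D_v-\tilde D_v|\le C\epsilon'+O(r/L)$, which is at most $\epsilon$ for small $\epsilon'$.

(b) The Legendre transform of $\zeta\mapsto\sum_i\mu_{ji}(e^{\zeta_i}-1)$ is $\mathcal I_j$. The upper bound is therefore Chernoff's bound for a half-space. For the lower bound, take $j$ and $k$ attaining $\gamma_x(t')$, where $-1<t'<t$. The event $K_v=\lfloor Lk\rfloor$ implies $\tilde D_v\le t$. By Stirling's formula, it has probability $e^{-L\mathcal I_j(k)+o(L)}$. Now let $t'\uparrow t$. ∎

By (Degree), $ne^{-J'L}\to0$. So with high probability, (a) holds for all agents at once.

Fix $\eta\in(0,1)$ such that $\gamma_x(\eta)>\frac34\gamma_x(0)$ and $\gamma_x(-\eta)<\frac54\gamma_x(0)$ for all $x\in\mathcal Z\setminus\{\mathbf1\}$. Let
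$$B_x:=\{v:\tilde D_v\le\eta\},\qquad P_x:=P(B_x).$$
The variable $P_x$ counts triples $(u,v,v')$ with distinct $v,v'\in\bar N(u)\cap B_x$. Given the pairs inside $\{u,v,v'\}$, the variables $\tilde D_v$ and $\tilde D_{v'}$ are independent. Lemma 2(b) therefore gives, for $x\neq\mathbf 1$,
$$\mathbb EP_x\le O(nL^2)\,e^{-2L\gamma_x(\eta)+o(L)}\le ne^{-3L\gamma_x(0)/2}.\tag{5}$$
In particular, $P_{\mathbf0}=0$ with high probability. Also $P_{\mathbf1}=0$, since $B_{\mathbf1}=\emptyset$.

### 4.3 Verifying all cuts

Let $\rho$ be the operator norm of the $n\times n$ matrix whose $(u,v)$ entry, for $u\in H_i$ and $v\in H_j$, is $W(u,\{v\})/a_u-c_{ij}/(n\lambda_i)$.

**Fact 3** ([SSY, Lemma 6]). *If $L\ge c\ln n$, and $\min_ua_u\ge cL$ with high probability, then $\rho\to0$ in probability.*

Its hypotheses hold by (Degree) and Lemma 2(a). Put $x_i^S:=|S\cap H_i|/|H_i|$. As in [SSY, Section 5.5], the triangle inequality, Cauchy–Schwarz, and $|h'|\le d$ give, for every $S$,
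$$\sum_u\Bigl(\frac{W(u,S)}{a_u}\Bigr)^2\le C\Bigl(\rho^2+\frac{|S|}n\Bigr)|S|,\qquad |g(S)-nF(x^S)|\le d\rho n.\tag{6}$$

**Lemma 3.** *With high probability, the following statements hold.*

(a) *If $X=0$ and $g(S_x)-V_x-P_x>0$ for all $x\in\mathcal T$, then the system is stable.*

(b) *If the system is stable, then $X=0$ and $g(S_x^*)\ge0$ for all $x\in\mathcal T$.*

(c) *$|g(S_x^*)-g(S_x)+V_x|\le P_x$ for all $x\in\mathcal T$.*

*Proof.* With high probability, $P_{\mathbf0}=0$, $\min_ua_u\ge c_0L$, and $D_v(S_x)>\eta/2$ for all $x\in\mathcal Z$ and $v\notin B_x$. Since no agent is isolated, (b) follows from Fact 1. Part (c) is Lemma 1 with $B=B_x$ and $U=\{v:D_v(S_x)<0\}\subseteq B_x$.

For (a), choose $\delta>0$ with $d^2C\delta<\eta/8$, where $C$ is the constant in (6). With high probability, $d^2C\rho^2<\eta/8$ as well. Lemma 1 and (6) then give, for all $x\in\mathcal Z$ and $|U|\le\delta n$,
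$$g(S_x\triangle U)\ge g(S_x)+\sum_{v\in U\cap B_x}D_v(S_x)+\frac\eta4|U\setminus B_x|-P_x.\tag{7}$$
We show that $g(S)>0$ for every nonempty proper $S$.

**Case 1: $|S\triangle S_x|>\delta n$ for all $x\in\mathcal Z$.** Then $x^S$ lies in a fixed compact set disjoint from $\mathcal Z$, on which $F$ has a positive minimum. Since $\rho\to0$ in probability, (6) gives $g(S)>0$ for all such $S$ with high probability.

**Case 2: $S=S_x\triangle U$ with $x\in\{\mathbf0,\mathbf1\}$ and $0<|U|\le\delta n$.** Here $g(S_x)=P_x=0$. Moreover, $B_{\mathbf1}=\emptyset$, and $D_v(\emptyset)=g(\{v\})>0$ because $X=0$. Every agent of $U$ thus contributes a positive amount to (7).

**Case 3: $S=S_x\triangle U$ with $x\in\mathcal T$ and $|U|\le\delta n$.** By (7), $g(S)\ge g(S_x)-V_x-P_x>0$.

Stability now follows from Fact 1. ∎

## 5 Deferred proofs for Section 3

For a pair $e$ of agents, let $A_e$ be its edge indicator, $Q_e:=\mathbb EA_e$, and $w_e:=Q_e(1-Q_e)$. Let $\nabla_ef$ be the value of $f$ with $e$ present minus its value with $e$ absent. We use the Efron–Stein inequality [ES] in the form
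$$\operatorname{Var}f\le\sum_ew_e\,\mathbb E(\nabla_ef)^2.\tag{8}$$
Note that $w_e=O(L/n)$ and $\sum_ew_e=O(nL)$. For random variables, $\|\cdot\|_p$ denotes the $L^p$ norm.

### 5.1 Fluctuations of tight cuts

For $x\in\mathcal T$ and a pair $e$ joining $H_i$ to $H_j$, write $\beta_e:=\beta_{ij}(x)$. Define
$$Z_x:=\frac1L\sum_e\beta_e(A_e-Q_e),\qquad \bar g_x:=g(S_x)-\mathbb Eg(S_x).$$

**Lemma 4.** *For every $x\in\mathcal T$,*
$$\mathbb Eg(S_x)=\frac nL\bigl(\kappa_n(x)+O(L^{-1/2})\bigr),\qquad \|\bar g_x-Z_x\|_2=O\Bigl(\frac{\sqrt n}L\Bigr),\qquad s_n(x)\ge c\,\frac{\sqrt n}L.$$
*Along any subsequence on which its covariance matrix converges, $(\bar g_x/s_n(x))_{x\in\mathcal T}$ converges in distribution to the centered Gaussian vector with the limiting covariance.*

*Proof.* Let $\bar K_u:=(W(u,H_j))_j$ and $\psi(k):=h(x\cdot k/|k|)$, where $|k|:=\sum_jk_j$. Then $g(S_x)=\sum_u\psi(\bar K_u)-|S_x|$. The derivatives of $\psi$ of order $r$ are $O(|k|^{-r})$. At $k=L\mu_i$,
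$$\partial_j\psi=\frac{h'(z_i)(x_j-z_i)}{\lambda_iL},\qquad \partial_j^2\psi=\frac{h''(z_i)(x_j-z_i)^2-2h'(z_i)(x_j-z_i)}{\lambda_i^2L^2}.\tag{9}$$

**Mean and linearization.** For $u\in H_i$, the coordinates of $\bar K_u-L\mu_i$ are independent. The $j$-th has mean $\mathbf 1_{\{i=j\}}(1-Q_{ii})$, variance $L\mu_{ij}(1-Q_{ij})+O(1)$, and fourth moment $O(L^2)$. Also, $\psi$ is bounded and $\mathbb P(a_u<\lambda_iL/2)\le e^{-cL}$. The second-order Taylor expansion at $L\mu_i$ therefore has expected remainder $O(L^{-3/2})$. With (9), this gives the mean.

The same estimates give
$$\|\nabla_e\bar g_x-\beta_e/L\|_4=O(L^{-3/2}),\qquad \|\nabla_e\nabla_{e'}\bar g_x\|_4=O(L^{-2}).\tag{10}$$
The second difference vanishes unless $e$ and $e'$ share an endpoint. Applying (8) to $\bar g_x-Z_x$ proves the second assertion.

**Variance lower bound.** If all $c_{ij}$ were equal, we would have $F(x)=h(\alpha\cdot x)-\alpha\cdot x>0$. So some $c_{ij}$ is not maximal, and pairs joining $H_i$ to $H_j$ have $w_e\ge cL/n$. If $x_i=x_j$, then $\beta_{ij}(x)\ne0$, so $\operatorname{Var}Z_x\ge cn/L$, which suffices.

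Otherwise, we may assume $x_j=1$. For $u\in H_i$ and distinct $v,v'\in H_j$, (9) gives $\mathbb E\nabla_{uv}\nabla_{uv'}\bar g_x\le-cL^{-2}$. Bessel's inequality for the orthogonal family $(A_e-Q_e)(A_{e'}-Q_{e'})$, $e\neq e'$, yields
$$s_n(x)^2\ge\sum_{\{e,e'\}}w_ew_{e'}\bigl(\mathbb E\nabla_e\nabla_{e'}\bar g_x\bigr)^2\ge cn^3(L/n)^2L^{-4}=cn/L^2.$$

**Normal limit.** Let $f$ be a fixed linear combination of the variables $\bar g_x/s_n(x)$. The preceding bounds give $\operatorname{Var}Z_x=O(s_n(x)^2)$. There are $\Theta(n^2)$ pairs of each type, so $w_e\beta_e^2/L^2=O(s_n(x)^2/n^2)$. Together with (10) and the variance lower bound, this gives
$$w_e\|\nabla_ef\|_4^2=O(n^{-2}),\qquad \|\nabla_ef\|_4=O(n^{-1/2}),\qquad \|\nabla_e\nabla_{e'}f\|_4=O(L^{-1}n^{-1/2}).$$

Order the pairs, and let $f_e$ be the conditional expectation of $\nabla_ef$ given the earlier pairs. Then $f=\sum_e(A_e-Q_e)f_e$ is a sum of martingale differences. Their fourth moments sum to at most $\sum_ew_e\|\nabla_ef\|_4^4=O(1/n)$. Their conditional variances sum to $\mathcal V:=\sum_ew_ef_e^2$, and $\mathbb E\mathcal V=\operatorname{Var}f$.

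We have $|\nabla_{e'}(f_e^2)|\le2|f_e||\nabla_{e'}f_e|+|\nabla_{e'}f_e|^2$, and at most $2n$ pairs $e$ meet $e'$. Hence
$$\|\nabla_{e'}\mathcal V\|_2\le Cn\Bigl(\sqrt{\frac Ln}\cdot\frac1n\cdot\frac1{L\sqrt n}+\frac Ln\cdot\frac1{L^2n}\Bigr)=O\Bigl(\frac1{n\sqrt L}\Bigr).$$
By (8), $\operatorname{Var}\mathcal V=O(1/n)$.

The martingale central limit theorem [HH, Corollary 3.1] states that, if the summed fourth moments vanish and the summed conditional variances converge in probability to a constant, then the martingale converges to a centered normal with that variance. It applies to $f$, and the Cramér–Wold device completes the proof. ∎

### 5.2 Atypical agents and the proof of Proposition 1

The next lemma shows that the error $P_x$ in Lemma 3 is negligible. The main point is to exclude a cancellation between the two terms of $M_n(x)$.

**Lemma 5.** *For every $x\in\mathcal T$, we have $\mathbb EV_x\le ne^{-cL}$ and*
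$$|V_x-\mathbb EV_x|+P_x=o_{\mathbb P}\bigl(|M_n(x)|+s_n(x)\bigr).$$

*Proof.* We have $|D_v|\le a_v$, and Lemma 2 gives $\mathbb P(D_v\le0)\le e^{-cL}$. Cauchy–Schwarz proves the first assertion. If $L/\ln n\to\infty$, then $\mathbb EV_x+\mathbb EP_x=o(1/n)$ by this and (5), while $s_n(x)\ge cn^{-1/2}$. By passing to subsequences, we may therefore assume $L=\Theta(\ln n)$.

**Concentration of $V_x$.** Changing $e=\{u,u'\}$ affects $D_v$ only for $v\in\bar N(u)\cup\bar N(u')$. Hence $|\nabla_eV_x|\le2(1+\max_va_v)^2$. Moreover, $\nabla_eV_x=0$ unless one of these agents has $D_v<0$ for one of the two states of $e$. By the conditional form of Lemma 2, this has probability $O(L)e^{-cL}$. Since $\mathbb E\max_va_v^8=O(L^8)$, Cauchy–Schwarz and (8) give $\operatorname{Var}V_x\le ne^{-cL}=o(s_n(x)^2)$.

**Comparison of $P_x$ with $\mathbb EV_x$.** By Lemma 2 and the choice of $\eta$,
$$\mathbb EV_x\ge\frac\eta2\sum_v\bigl(\mathbb P(\tilde D_v\le-\eta)-e^{-J'L}\bigr)\ge ne^{-5L\gamma_x(0)/4}-1.$$
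So (5) gives $\mathbb EP_x=o(\mathbb EV_x+1)$. Since $L^2=o(s_n(x))$, it remains to prove
$$\mathbb EV_x=O\bigl(|M_n(x)|+L^2\bigr).\tag{11}$$

**No cancellation.** For $u\in H_i$, the vector $K_u$ is within total variation distance $O(L^2/n)$ of independent Poisson variables with means $L\mu_{ij}$. In the Poisson model, $a_u-1$ is Poisson with mean $\lambda_iL$. Given $a_u=a$, the variable $W(u,S_x)-x_i$ is $\operatorname{Bin}(a-1,z_i)$. The $r$-th moment of $W(u,S_x)$ is then a polynomial in $a$ with leading term $z_i^ra^r$. So there are constants $e_{ir}$ with
$$\mathbb E\Bigl[h\Bigl(\frac{W(u,S_x)}{a_u}\Bigr)\Bigm|a_u=a\Bigr]=h(z_i)+\sum_{r=1}^de_{ir}a^{-r}.$$
Now use
$$a^{-r}=\int_0^1(1-t)^{a-1}\frac{(-\ln(1-t))^{r-1}}{(r-1)!}\,dt,\qquad \mathbb E(1-t)^{a_u-1}=e^{-\lambda_iLt}.$$
Summing over $u$ and using $F(x)=0$, we obtain
$$\mathbb Eg(S_x)=n\int_0^\infty e^{-Ls}\chi(s)\,ds+O(L^2),$$
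where
$$\chi(s):=\sum_{i:\lambda_i>s}\frac{\alpha_i}{\lambda_i}\sum_{r=1}^de_{ir}\frac{(-\ln(1-s/\lambda_i))^{r-1}}{(r-1)!}.$$
The function $\chi$ is integrable, independent of $n$, and analytic on $[0,\lambda_{\min})$.

If $\chi$ vanishes on that interval, then $\mathbb Eg(S_x)=O(ne^{-\lambda_{\min}L}+L^2)=O(L^2)$, because $\lambda_{\min}>J$. This gives (11). Otherwise, let $k$ be the order of the first nonzero Taylor coefficient of $\chi$ at zero. Then $|\mathbb Eg(S_x)|=\Theta(nL^{-k-1})$. This dominates $\mathbb EV_x\le ne^{-cL}$, so (11) holds again. ∎

*Proof of Proposition 1.* The formula for $M_n(x)$ follows from Lemma 4 and $\mathbb EV_x\le ne^{-cL}$. Counting pairs gives $\operatorname{Cov}(Z_x,Z_{x'})=\frac nL\Sigma_n(x,x')+O(1/L)$. By Lemma 4 and Cauchy–Schwarz, replacing $Z$ by $\bar g$ changes this covariance by $O(nL^{-3/2})$. ∎

### 5.3 Deficient agents and the proof of Proposition 2

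We first record a local limit estimate. Let $\hat Y_i:=\sum_j\Pi_{ij}/\lambda_j-L/d$, where the $\Pi_{ij}$ are independent Poisson variables with means $Ly_{ij}$. Then $\hat Y_i$ has mean zero and variance $\nu_iL$.

**Lemma 6.** *As $L\to\infty$, $\ \mathbb E\varphi_i(\hat Y_i)=(\Gamma_i(L)+o(1))/\sqrt{2\pi\nu_iL}$.*

*Proof.* Drop the index $i$. With $\zeta:=\theta+\mathrm i\omega$, Fubini's theorem gives
$$\hat\varphi(\omega):=\int e^{\mathrm i\omega t}\varphi(t)\,dt=\zeta^{-1}e^{-b\zeta+\sigma^2\zeta^2/2},$$
which has Gaussian decay in $\omega$. Let $\Omega:=\{\omega:\omega/\lambda_j\in2\pi\mathbb Z\text{ for all }j\}$. This set is $(2\pi/\tau)\mathbb Z$ in the lattice case and $\{0\}$ otherwise. Using Poisson summation in the lattice case, we have in both cases
$$\Gamma_i(L)=\sum_{\omega\in\Omega}\hat\varphi(\omega)e^{\mathrm i\omega L/d}.\tag{12}$$
On the other hand, Fourier inversion gives
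$$\mathbb E\varphi(\hat Y)=\frac1{2\pi}\int\hat\varphi(\omega)\exp\Bigl(\frac{\mathrm i\omega L}d+L\sum_jy_j\bigl(e^{-\mathrm i\omega/\lambda_j}-1\bigr)\Bigr)d\omega.$$

Split $\mathbb R$ into intervals of length $2\pi\lambda_1$ centered at the points $\omega_0\in2\pi\lambda_1\mathbb Z\supseteq\Omega$. On each interval, the term $j=1$ bounds the modulus of the exponential by $e^{-cL(\omega-\omega_0)^2}$. After multiplication by $\sqrt L$, the contributions of the intervals are therefore dominated by a summable sequence independent of $L$.

If $\omega_0\notin\Omega$, the closed interval misses $\Omega$, and its contribution is exponentially small. If $\omega_0\in\Omega$, substitute $\omega=\omega_0+t/\sqrt L$. The exponential divided by $e^{\mathrm i\omega_0L/d}$ tends to $e^{-\nu t^2/2}$. By dominated convergence, the contribution is $(\hat\varphi(\omega_0)e^{\mathrm i\omega_0L/d}+o(1))/\sqrt{2\pi\nu L}$. Summing and using (12) proves the lemma. ∎

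Let $X'$ count the deficient agents with $a_v\le C_0L$. By Lemma 2(a), $X'=X$ with high probability. The next lemma computes the factorial moments of $X'$ jointly with the community fluctuations.

**Lemma 7.** *Suppose $L=\Theta(\ln n)$. Fix an integer $r\ge0$ and numbers $t_x\in[-\infty,\infty]$ for $x\in\mathcal T$. Put*
$$\mathcal E:=\{Z_x>t_xs_n(x)\ \forall x\in\mathcal T\},\qquad \Psi_n':=\mathbb P\bigl(\mathcal N_x>t_xs_n(x)\ \forall x\in\mathcal T\bigr).$$
*Then*
$$\mathbb E\bigl[X'(X'-1)\cdots(X'-r+1)\,\mathbf 1_{\mathcal E}\bigr]=\Lambda_n^r\,\bigl(\Psi_n'+o(1)\bigr).$$

*Proof.* Fix distinct agents $v_l\in H_{i_l}$ for $l\in[r]$. Expose all pairs containing one of them, and let $\mathcal F$ be the resulting $\sigma$-field. Define
$$Y_l:=\sum_{u\in N(v_l)}\frac1{\lambda(u)}-\frac Ld,\qquad p_{\mathcal F}:=\mathbb P\bigl(\mathcal E,\text{ and every }v_l\text{ is counted by }X'\mid\mathcal F\bigr).$$

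**Step 1: a tail bound.** We claim that
$$p_{\mathcal F}\le C\exp\Bigl(-2\sum_l\theta_{i_l}\max\{Y_l,0\}\Bigr).\tag{13}$$
We may assume $a_{v_l}\le C_0L$ for all $l$. Note that $h(1/a)\ge1-e^{-d/a}\ge d/(a+d)$. As in [SSY, Lemma 3], we bound a reciprocal from below by its tangent line at $\lambda(u)L$. This shows that $g(\{v_l\})\le0$ implies
$$Y_l\le T_l:=\sum_{u\in N(v_l)}\frac{a_u+d-\lambda(u)L}{\lambda(u)^2L}.$$

Given $\mathcal F$, the variable $T_l$ is affine in the unexposed edge indicators. Its conditional mean is $O(1)$, because summands with $u\notin\{v_1,\dots,v_r\}$ have mean $O(1/L)$ and the others are $O(1)$. Its coefficients are $O(1/L)$, and the pairs involved have total edge probability $O(L^2)$. Hence $\mathbb E[\exp(\sum_l\zeta_lT_l)\mid\mathcal F]=O(1)$ for bounded $\zeta_l$. Markov's inequality with $\zeta_l=2\theta_{i_l}\mathbf 1_{\{Y_l>0\}}$ proves (13).

**Step 2: typical neighborhoods.** Let $\mathcal G\in\mathcal F$ be the event that the sets $\bar N(v_l)$ are disjoint and $|K_{v_l,j}-Ly_{i_lj}|\le L^{2/3}$ for all $l,j$. We claim that, uniformly on $\mathcal G$,
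$$p_{\mathcal F}=\Psi_n'\prod_l\Phi\Bigl(-\frac{Y_l+b_{i_l}}{\sigma_{i_l}}\Bigr)+o(1).\tag{14}$$
Condition on any sequence of outcomes in $\mathcal G$, and put $N^*:=\bigcup_l\bar N(v_l)$. For $u\in\bigcup_lN(v_l)$, let $\xi_u$ be $|N(u)\setminus N^*|$ minus its conditional mean. These variables are independent, with variances $(1+o(1))\lambda(u)L$ and fourth moments $O(L^2)$.

With probability $1-o(1)$, no unexposed pair inside $N^*$ is an edge and all $|\xi_u|\le L^{3/5}$. Then $a_u=\lambda(u)L+2+\xi_u+O(L^2/n)$, and Taylor expansion gives
$$\frac Ld\,h\Bigl(\frac1{a_u}\Bigr)=\frac1{\lambda(u)}-\frac{\xi_u+2+(d-1)/2}{\lambda(u)^2L}+\frac{\xi_u^2}{\lambda(u)^3L^2}+O(L^{-6/5}).$$
By Chebyshev's inequality, the quadratic terms sum over $u\in N(v_l)$ to $\nu_{i_l}+o_{\mathbb P}(1)$. The self-service term is $\frac Ldh(1/a_{v_l})=1/\sum_jy_{i_lj}+o(1)$. Since $1-2-\frac{d-1}2=-\frac{d+1}2$, we obtain
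$$\frac Ld\,g(\{v_l\})=Y_l+b_{i_l}-\Xi_l+o_{\mathbb P}(1),\qquad \Xi_l:=\sum_{u\in N(v_l)}\frac{\xi_u}{\lambda(u)^2L}.$$
The $\Xi_l$ are independent, and $\operatorname{Var}\Xi_l\to\sigma_{i_l}^2$.

At this degree scale, $s_n(x)^2\sim\operatorname{Var}Z_x=\Theta(n/L)$. The exposed pairs contribute $O(1)$ to $Z_x$, and removing them changes the covariances of the $Z_x$ by $O(1/L)$. Thus $\Xi_l$ and $Z_x/s_n(x)$ are, up to $o(1)$, centered linear forms in the unexposed indicators, with coefficients tending uniformly to zero. Their covariance is $O(L^2\cdot L^{-1}\cdot(nL)^{-1/2})=o(1)$. By Lindeberg's theorem, they are jointly asymptotically Gaussian, with $(\Xi_l)_l$ independent of $(Z_x)_x$ in the limit. The limiting marginals are continuous, so the distribution functions converge uniformly. This proves (14).

**Step 3: tilting.** Let $\tilde{\mathbb P}$ have density proportional to $\exp(-\sum_l\theta_{i_l}Y_l)$. By (2),
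$$\mathbb E\exp\Bigl(-\sum_l\theta_{i_l}Y_l\Bigr)=\exp\Bigl(-L\sum_lJ_{i_l}+O(L^2/n)\Bigr).$$
Consequently,
$$\mathbb Ep_{\mathcal F}=(1+o(1))\,e^{-L\sum_lJ_{i_l}}\;\tilde{\mathbb E}\bigl[e^{\sum_l\theta_{i_l}Y_l}p_{\mathcal F}\bigr].\tag{15}$$

The edges remain independent under $\tilde{\mathbb P}$. The counts $K_{v_l,j}$ are jointly within total variation distance $O(L^2/n)$ of independent Poisson variables with means $Ly_{i_lj}$. The closed neighborhoods overlap with probability $O(L^2/n)$. Hence
$$\tilde{\mathbb P}(\mathcal G^c)=O\bigl(e^{-cL^{1/3}}+L^2/n\bigr)=o(L^{-r/2}).$$
Every atom of these Poisson variables has mass $O(L^{-1/2})$. In the Poisson model, $(Y_l)_l$ therefore lies in any given unit cube with probability $O(L^{-r/2})$.

We compare the integrand in (15) with $\Psi_n'\prod_l\varphi_{i_l}(Y_l)$. By (13) and the Gaussian tail of $\Phi$, both are at most $C\exp(-\sum_l\theta_{i_l}|Y_l|)$. For fixed $T$, the region $\max_l|Y_l|>T$ thus contributes at most $Ce^{-cT}L^{-r/2}+O(L^2/n)$ to either expectation. On $\mathcal G\cap\{\max_l|Y_l|\le T\}$, which has probability $O(L^{-r/2})$, the two integrands differ by $o(1)$ by (14). Letting $n\to\infty$ and then $T\to\infty$ gives
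$$\tilde{\mathbb E}\bigl[e^{\sum_l\theta_{i_l}Y_l}p_{\mathcal F}\bigr]=\Psi_n'\prod_l\mathbb E\varphi_{i_l}(\hat Y_{i_l})+o(L^{-r/2}).$$
Insert this into (15), apply Lemma 6, and sum over the $(1+o(1))\prod_l(\alpha_{i_l}n)$ tuples of each type. Since the $\Gamma_i$ are bounded away from zero, the lemma follows. ∎

*Proof of Proposition 2.* By passing to subsequences, it suffices to treat two cases. If $L/\ln n\to\infty$, then $\Lambda_n\to0$, and Lemma 2 with $x=\mathbf0$ gives $\mathbb EX\le ne^{-cL}\to0$. If $L=\Theta(\ln n)$, apply Lemma 7 with all $t_x=-\infty$. For finite $\Lambda$, the factorial moments of $X'$ converge to those of the Poisson law. If $\Lambda_n\to\infty$, the cases $r=1,2$ and Chebyshev's inequality give $X'>0$ with high probability. ∎

### 5.4 Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* It suffices to show that every subsequence has a further subsequence along which the conclusions hold. We may thus assume that $LJ/\ln n$ converges in $[0,\infty]$. If the limit is less than one, then $\mathbb P(\text{stable})\to0$ by Fact 2 and $\Lambda_n\to\infty$ by (3), as required.

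Otherwise, (Degree) holds. We may further assume that $\Lambda_n\to\Lambda\in[0,\infty]$, that $-M_n(x)/s_n(x)\to t_x\in[-\infty,\infty]$ for each $x\in\mathcal T$, and that the correlation matrix of $(g(S_x))_x$ converges. Let
$$\mathcal E^*:=\{\bar g_x>t_xs_n(x)\text{ for all }x\in\mathcal T\}.$$
By Lemma 4, the quantities $\mathbb P(\mathcal E^*)$, $\Psi_n'$, and $\Psi_n$ have a common limit $\Psi$.

By Lemma 3(c) and Lemma 5, both $g(S_x)-V_x-P_x$ and $g(S_x^*)$ have the form
$$M_n(x)+\bar g_x+o_{\mathbb P}\bigl(|M_n(x)|+s_n(x)\bigr).$$
Moreover, $\bar g_x/s_n(x)$ has a standard normal limit. Hence each of the events
$$\{g(S_x)-V_x-P_x>0\ \forall x\in\mathcal T\},\qquad\{g(S_x^*)>0\ \forall x\in\mathcal T\},\qquad\{g(S_x^*)\ge0\ \forall x\in\mathcal T\}$$
differs from $\mathcal E^*$ by an event of probability $o(1)$. Lemma 3(a) and (b) now prove the second assertion of the theorem, and give
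$$\mathbb P(\text{stable})=\mathbb P(X=0,\ \mathcal E^*)+o(1).$$

If $\Lambda\in\{0,\infty\}$, Proposition 2 shows that the right side tends to $e^{-\Lambda}\Psi$. If $0<\Lambda<\infty$, then $L=\Theta(\ln n)$. In this case $\|\bar g_x-Z_x\|_2=o(s_n(x))$, so we may replace $\mathcal E^*$ by the event $\mathcal E$ of Lemma 7, and $X$ by $X'$. By the Bonferroni inequalities, $\mathbb P(X'=0,\ \mathcal E)$ lies between consecutive partial sums of
$$\sum_{r\ge0}(-1)^r\,\mathbb E\Bigl[\binom{X'}r\mathbf 1_{\mathcal E}\Bigr].$$
By Lemma 7, the $r$-th term converges to $\Psi(-\Lambda)^r/r!$. Therefore $\mathbb P(X'=0,\ \mathcal E)\to e^{-\Lambda}\Psi$. ∎

*Proof of Corollary 1.* If (Block) fails, parts 1 and 3 follow from Fact 2, so assume it holds. When $\frac12\le LJ/\ln n\le2$, (3) gives $\ln\Lambda_n=-\omega_n+O(1)$. Outside this range, $\ln\Lambda_n$ and $-\omega_n$ diverge with the same sign. Thus $\Lambda_n\to0$ exactly when $\omega_n\to+\infty$, and $\Lambda_n\to\infty$ exactly when $\omega_n\to-\infty$.

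Under (Degree), $\Psi_n\to1$ exactly when $M_n(x)/s_n(x)\to+\infty$ for all tight $x$. This proves part 1.

If (Degree) holds, $L=o(n)$, and $\kappa(x)\ne0$, then Proposition 1 shows that $M_n(x)/s_n(x)$ has order $\sqrt{n/L}$ and the sign of $\kappa(x)$. So $\Psi_n\to1$ in part 2 and $\Psi_n\to0$ in part 3. Along subsequences with $\limsup LJ/\ln n<1$, we have $e^{-\Lambda_n}\to0$, and the value of $\Psi_n$ is irrelevant. Parts 2 and 3 follow. ∎

### 5.5 Proof of Theorem 1

Take $m=1$, $c_{11}=\lambda:=\lambda_d^*$, and $L=np/\lambda$. Then (Block) holds, $\mathcal T=\emptyset$, and
$$y_{11}=\frac\lambda d,\quad \theta_1=\lambda\ln d,\quad J=1,\quad \tau=\frac1\lambda,\quad \nu_1=\frac1{d\lambda},\quad \sigma_1^2=\frac1{d\lambda^2},\quad \lambda b_1=d-\frac{d+1}{2d}.$$
Substitution gives $\Gamma_1(L)=\Gamma(np/d)/\lambda$ and
$$\Lambda_n=e^{-c_n}\sqrt{\frac{\ln n}L}\,\sqrt{\frac d{2\pi\lambda}}\;\Gamma\Bigl(\frac{np}d\Bigr).$$
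Along subsequences with bounded $c_n$, we have $L\sim\ln n$, and Theorem 2 gives the formula. Along subsequences with $c_n\to\pm\infty$, both sides have the same limit by Corollary 1. The choice $np=\lambda_d^*\ln n$ corresponds to $c_n=\frac12\ln\ln n\to\infty$.

Finally, every Fourier coefficient in (12) is nonzero, so $\Gamma$ is not constant. If $c_n$ is constant, then $np/d$ tends to infinity with increments tending to zero. Its fractional parts therefore accumulate at every point of $[0,1]$, and the probability of stability has no limit. ∎
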